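\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf An elementary analysis of a subcritical elliptic system in the punctured space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Yang and Zou on the singular solutions of a subcritical coupled elliptic system in $\R^n\setminus\{0\}$. Radial symmetry is obtained from one explicit barrier, and the a priori bounds from one Riccati equation. The origin and infinity are then treated together. The proof also shows that each rescaled component has a limit at both ends, in every dimension $n\ge3$.
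\end{abstract}

\section{Introduction and Main results}

This paper concerns the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1}\\
-\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1}
\end{cases}
\quad\text{in }\R^n\setminus\{0\},
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
\mu_1,\mu_2,\beta>0,\qquad n\ge3,\qquad \frac{n}{n-2}<p:=2q+1<\frac{n+2}{n-2}.
\end{equation}
Solutions are of class $C^2(\R^n\setminus\{0\})$, and are called nonnegative or positive when both components are so. By \eqref{range}, $q>1$ if $n=3$, and $0<q<1$ if $n\ge4$. Put
\[
\delta=\frac2{p-1},\quad \gamma=n-2-\delta,\quad \tau=\delta-\gamma,\quad \sigma=\delta\gamma,\quad C_0=\sigma^{\frac1{p-1}}.
\]
These five numbers are positive. With $U=(u_1,u_2)=(u,v)$, the system reads $-\Delta U=f(U)$, where $f=\nabla F$ and
\[
F(U)=\frac1{p+1}\left(\mu_1u^{p+1}+\mu_2v^{p+1}+2\beta u^{q+1}v^{q+1}\right).
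\]

The model for \eqref{sys} is the equation $-\Delta u=u^p$, which has the solution $C_0|x|^{-\delta}$. Its isolated singularities were described by Gidas and Spruck \cite{GS} and by Caffarelli, Gidas and Spruck \cite{CGS}. For a system there is the further question of whether one component can be singular without the other. Chen and Lin \cite{CL} studied \eqref{sys} with $p=\frac{n+2}{n-2}$. They characterized removable singularities by a Pohozaev invariant, and answered this question negatively for $n\ge4$. Recent work on the critical system includes \cite{CYY} in a punctured ball and \cite{CWY} in $\R^4\setminus\{0\}$. The related system $-\Delta\mathbf u=|\mathbf u|^{p-1}\mathbf u$ was treated by Ghergu, Kim and Shahgholian \cite{GKS}.

In the range \eqref{range}, Yang and Zou \cite{YZ} replaced the Pohozaev invariant by
\[
E(r)=\frac{r^\tau}{|\mathbb S^{n-1}|}\int_{\partial B_r}\Big[\delta\,U\cdot\partial_\nu U-\frac r2|\nabla U|^2+r|\partial_\nu U|^2+\frac{\tau\delta}{2r}|U|^2+rF(U)\Big],
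\]
where $\nu$ is the outer unit normal. (We have divided their functional by $|\mathbb S^{n-1}|$, so that its limits are exactly the values stated in \cite{YZ}.) Our aim is a simpler proof of their two main results, Theorems \ref{T1} and \ref{T2} below.

Let $\mathcal K$ consist of $(\mu_1^{-1/(2q)},0)$, $(0,\mu_2^{-1/(2q)})$ and all pairs $(k,l)$ of positive numbers with
\begin{equation}\label{kl}
\mu_1k^{2q}+\beta k^{q-1}l^{q+1}=1,\qquad \mu_2l^{2q}+\beta l^{q-1}k^{q+1}=1.
\end{equation}

\begin{theorem}[\cite{YZ}]\label{T1}
For every nonnegative solution of \eqref{sys}, the function $E$ is nondecreasing, and its limits $E(0)$ and $E(\infty)$ belong to
\[
\{0\}\cup\Big\{-\frac{p-1}{2(p+1)}(k^2+l^2)C_0^{p+1}:\ (k,l)\in\mathcal K\Big\}.
\]
Moreover:
\begin{itemize}
\item[(1)] $E(0)=0$ if and only if $u\equiv v\equiv0$.
\item[(2)] $E$ is a nonzero constant if and only if $(u,v)=C_0|x|^{-\delta}(k,l)$ for some $(k,l)\in\mathcal K$.
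\end{itemize}
\end{theorem}

We shall see that $u$ and $v$ are nonincreasing functions of $|x|$, so they have limits, possibly infinite, at the origin. We write $g\asymp h$ when $g/h$ lies between two positive constants.

\begin{definition}
A positive solution is \emph{semi-singular at $0$} if exactly one component has a finite limit at $0$. It is \emph{semi-singular at $\infty$} if, for large $|x|$, one component is $O(|x|^{2-n})$ and the other is $\asymp|x|^{-\delta}$.
\end{definition}

\begin{theorem}[\cite{YZ}]\label{T2}
The positive solutions of \eqref{sys} have the following properties.
\begin{itemize}
\item[(1)] If $n\ge4$, none of them is semi-singular at $0$.
\item[(2)] If $n\ge4$, or if $n=3$ and none of them is semi-singular at $0$, then each satisfies $u\asymp v\asymp|x|^{-\delta}$ for $0<|x|\le1$.
\item[(3)] If $n\ge4$, none of them is semi-singular at $\infty$.
\item[(4)] If $n\ge4$, or if $n=3$ and none of them is semi-singular at $\infty$, then each satisfies either $u,v\le C|x|^{2-n}$ for $|x|\ge1$, or $u\asymp v\asymp|x|^{-\delta}$ for $|x|\ge1$.
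\end{itemize}
\end{theorem}

We read Theorem \ref{T2} off from a sharper statement, which needs no extra hypothesis when $n=3$. The existence of the limits in it is not proved in \cite{YZ}.

\begin{theorem}\label{T3}
For every positive solution of \eqref{sys}, the limits
\[
a^+=\lim_{x\to0}|x|^\delta U(x)\in C_0\mathcal K,\qquad
a^-=\lim_{|x|\to\infty}|x|^\delta U(x)\in C_0\mathcal K\cup\{0\}
\]
exist. Moreover:
\begin{itemize}
\item[(1)] If $n\ge4$, neither $a^+$ nor $a^-$ has exactly one zero coordinate.
\item[(2)] If $a_i^+=0$, then $u_i$ is bounded near $0$. If $a_i^-=0$, then $u_i=O(|x|^{2-n})$ near $\infty$.
\end{itemize}
\end{theorem}

The only earlier proof of Theorems \ref{T1} and \ref{T2} that we know is that of \cite{YZ}. It uses moving planes with asymptotic expansions and Hopf's lemma, a Liouville theorem for entire solutions, blow-up limits, the Harnack inequality and Serrin's removability theorem. It then excludes oscillation in four cases ($n=3$ or $n\ge4$, at $0$ or at $\infty$), with a second ODE system for infinity. The proof below needs only the maximum principle for the Laplacian, the Kelvin transform and calculus. The savings come from four observations.
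\begin{itemize}
\item The infimum of the quotient of a Kelvin transform of $U$ by $U$ is continuous in the radius, and a barrier shows that it omits an interval $(\theta_0,1)$. This gives symmetry, whether or not $U$ is singular.
\item A Riccati equation bounds the whole potential $|x|^2f_i(U)/u_i$. This gives the upper estimate and, when $q<1$, compares the two components.
\item The set $\mathcal K$ is finite. Hence $|x|^\delta U$ converges, and no oscillation needs to be studied.
\item One substitution gives the decay estimates at both ends and in all dimensions.
\end{itemize}

Several ingredients come from earlier work. The Fowler variables \cite{F} and the energy identity are used as in \cite{YZ}. Moving spheres \cite{LZ} were applied to cooperative systems in \cite{RZ}, and to symmetry in the punctured space in \cite{JLX,GKS}. We use the same family of spheres as the last two papers, with a different continuation argument. Logarithmic derivatives are classical variables for Emden--Fowler systems; see \cite{BG}. Inequality \eqref{compare} appears, at local minimum points, in \cite{CL,YZ}. The convergence argument in Lemma \ref{limits} is the usual LaSalle argument for a damped gradient system.

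Section 2 proves radial symmetry. Section 3 contains the monotonicity formula and three lemmas on the resulting ODE. Section 4 deduces the theorems and ends with a remark on $n=3$. The letter $C$ stands for positive constants that may change from line to line.

\section{Radial symmetry}

In Sections 2 and 3, $U$ is a nonnegative solution of \eqref{sys}. Each component is superharmonic, hence positive or identically zero. Let $I$ be the set of indices $i$ with $u_i>0$.

We use the minimum principle in the following form. \emph{If $B$ is an open ball, $S\subset B$ is finite, and $h\in C^2(\overline B\setminus S)$ is bounded below with $-\Delta h\ge0$, then $h\ge\min_{\partial B}h$.} Indeed, $h+\varepsilon\sum_{z\in S}|x-z|^{2-n}$ is superharmonic off $S$ and tends to $+\infty$ at $S$. It therefore attains its minimum on $\partial B$, and we let $\varepsilon\to0$.

\begin{theorem}\label{sym}
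Every nonnegative solution of \eqref{sys} is radially symmetric about the origin.
\end{theorem}

\begin{proof}
We may assume $I\ne\emptyset$. Fix $y\ne0$ and $0<R<|y|$. For $0<\lambda\le R$ put $B=B_\lambda(y)$ and
\[
\rho=\frac{|x-y|}{\lambda},\qquad x^\lambda=y+\frac{x-y}{\rho^2},\qquad U^\lambda(x)=\rho^{2-n}U(x^\lambda).
\]
The Kelvin transform $U^\lambda$ is defined off $S=\{y,0^\lambda\}\subset B$, equals $U$ on $\partial B$, and satisfies
\[
-\Delta U^\lambda=\rho^{-\kappa}f(U^\lambda),\qquad \kappa=n+2-p(n-2)\in(0,2).
\]
Define
\[
\theta(\lambda)=\min_{i\in I}\ \inf_{\overline B\setminus S}\frac{u_i^\lambda}{u_i}\le1.
\]

\emph{Step 1. $\theta>0$, and $\theta(\lambda)\to1$ as $\lambda\to0$.} The minimum principle gives $u_i^\lambda\ge\min_{\partial B}u_i$ in $\overline B\setminus S$. The claim follows because $u_i$ is positive and continuous on $\overline{B_R(y)}$ for $i\in I$.

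\smallskip
\emph{Step 2. $\theta$ is continuous.} For $\xi=x^\lambda$ we have $u_i^\lambda(x)/u_i(x)=u_i(\xi)/u_i^\lambda(\xi)$. So $\ln\theta$ is the infimum, over $i\in I$ and $\xi\ne0$, of the continuous functions
\[
\lambda\longmapsto
\begin{cases}
\ln u_i(\xi)-\ln u_i^\lambda(\xi),&\lambda<|\xi-y|,\\
0,&\lambda\ge|\xi-y|.
\end{cases}
\]
In the first case $\xi^\lambda\in B_R(y)$ and $|\partial_\lambda\xi^\lambda|=2\lambda/|\xi-y|\le2$, whence
\[
|\partial_\lambda\ln u_i^\lambda(\xi)|\le\frac{n-2}{\lambda}+2\sup_{B_R(y)}|\nabla\ln u_i|.
\]
This bound does not depend on $\xi$, so $\ln\theta$ is locally Lipschitz on $(0,R]$.

\smallskip
\emph{Step 3. $\theta$ omits an interval $(\theta_0,1)$.} Choose constants with $0<m\le f_i(U)\le M$ on $\overline{B_R(y)}$ for $i\in I$. Each $f_i$ is nondecreasing in both variables and homogeneous of degree $p$, so $f_i(U^\lambda)\ge\theta^pf_i(U)$ in $B\setminus S$. Since $\rho<1$ there,
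\[
-\Delta(u_i^\lambda-u_i)\ge\big[\theta^p(\rho^{-\kappa}-1)-(1-\theta^p)\big]f_i(U)\ge c_1\rho^{-\kappa}-c_2,
\]
where $c_1=\theta^pm$ and $c_2=\theta^pm+(1-\theta^p)M$. The function
\[
\phi(x)=\lambda^2\int_\rho^1\Big(\frac{c_1s^{-\kappa}}{n-\kappa}-\frac{c_2}{n}\Big)s\,ds
\]
is bounded in $B$, vanishes on $\partial B$, and solves $-\Delta\phi=c_1\rho^{-\kappa}-c_2$ off $y$. By the minimum principle, $u_i^\lambda-u_i\ge\phi$.

Now $c_2/c_1\to1$ as $\theta\to1$. Hence there is $\theta_0<1$, independent of $\lambda$, such that $\theta(\lambda)>\theta_0$ implies $c_2/c_1\le n/(n-\kappa)$. In that case $\phi\ge0$ in $B$, and so $\theta(\lambda)=1$.

\smallskip
\emph{Step 4. Conclusion.} By Steps 1--3, $\theta\equiv1$. Thus $u_i\le u_i^\lambda$ in $B\setminus S$ whenever $0<\lambda<|y|$. Given $x\ne\xi$ with $|x|=|\xi|$, and $s>0$, take
\[
y=x+s(x-\xi),\qquad \lambda^2=s(s+1)|x-\xi|^2=|y|^2-|x|^2.
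\]
Then $\lambda<|y|$, $x\in B\setminus S$ and $x^\lambda=\xi$. Therefore $u_i(x)\le(1+1/s)^{(n-2)/2}u_i(\xi)$. Letting $s\to\infty$ and exchanging $x$ and $\xi$, we get $U(x)=U(\xi)$.
\end{proof}

\section{Monotonicity formula and three lemmas}

Let $t=-\ln r$ and $w(t)=r^\delta U(r)$, so that $t=+\infty$ corresponds to the origin. Then \eqref{sys} becomes
\begin{equation}\label{ode}
Lw:=-w''-\tau w'+\sigma w=f(w)\quad\text{on }\R.
\end{equation}
Note that $Le^{-\delta t}=Le^{\gamma t}=0$.

\begin{proposition}\label{mono}
Let $\Psi=\frac12|w'|^2-\frac\sigma2|w|^2+F(w)$. Then $E(r)=\Psi(t)$ and $\Psi'=-\tau|w'|^2$.
\end{proposition}

\begin{proof}
Since $\tau+n-1=2\delta+1$ and $r^{\delta+1}\partial_rU=-(w'+\delta w)$,
\[
E(r)=-\delta w\cdot(w'+\delta w)+\tfrac12|w'+\delta w|^2+\tfrac{\tau\delta}2|w|^2+F(w)=\Psi(t).
\]
For the second identity, take the scalar product of \eqref{ode} with $w'$.
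\end{proof}

The first lemma supplies all the a priori bounds that we need.

\begin{lemma}\label{bound}
Let $i\in I$ and $j=3-i$. Then, on $\R$,
\[
|w_i'|\le\delta w_i\qquad\text{and}\qquad P_i:=\mu_iw_i^{2q}+\beta w_i^{q-1}w_j^{q+1}\le C.
\]
In particular, $w$ and $w'$ are bounded, and $u_i$ is nonincreasing in $r$.
\end{lemma}

\begin{proof}
The function $\eta=w_i'/w_i$ satisfies
\begin{equation}\label{ric}
\eta'=-(\eta-\gamma)(\eta+\delta)-P_i\quad\text{on }\R.
\end{equation}
Where $\eta<-\delta$ we have $\eta'\le-(\eta+\delta)^2$, which forces blow-up in finite forward time. Where $\eta>\gamma$ we have $\eta'\le-(\eta-\gamma)^2$, which forces blow-up in finite backward time. Hence $-\delta\le\eta\le\gamma<\delta$.

As this holds for every positive component, $|P_i'|\le KP_i$ with $K=(p+1)\delta$. Integrating \eqref{ric}, we obtain
\[
e^{-K}P_i(t)\le\int_t^{t+1}P_i=\eta(t)-\eta(t+1)-\int_t^{t+1}(\eta-\gamma)(\eta+\delta)\le C.\qedhere
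\]
\end{proof}

\begin{lemma}\label{limits}
As $t\to\pm\infty$, $w'(t)\to0$ and $w(t)$ tends to a point $a^\pm$ of
\[
Z:=\{a\in[0,\infty)^2:f(a)=\sigma a\}=C_0\mathcal K\cup\{0\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{bound} and \eqref{ode}, $\Psi$ and $w''$ are bounded. So $w'$ is Lipschitz and, by Proposition \ref{mono}, square integrable on $\R$. Hence $w'\to0$. If $|t_m|\to\infty$ and $w(t_m)\to a$, then $w\to a$ uniformly on $[t_m,t_m+1]$, and integrating \eqref{ode} over this interval gives $a\in Z$. At either end, the limit points of the bounded curve $w$ form a nonempty connected set. It therefore suffices to show that $Z$ is finite.

If $k,l>0$ satisfy \eqref{kl} and $s=k/l$, then
\[
\mu_1s^{2q}+\beta s^{q-1}=\mu_2+\beta s^{q+1}=l^{-2q}.
\]
The exponents $2q$, $q-1$, $0$, $q+1$ are distinct because $q>0$ and $q\ne1$. By Rolle's theorem, the first equation has at most three positive roots $s$. The second determines $l$, and hence $k$, from $s$.
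\end{proof}

\begin{lemma}\label{decay}
Let $z\in C^2(\R)$ be positive and satisfy $Lz\le Mz^s$, where $M>0$ and $s>1$. If $z\to0$ at $+\infty$, then $z=O(e^{-\delta t})$ there. If $z\to0$ at $-\infty$, then $z=O(e^{\gamma t})$ there.
\end{lemma}

\begin{proof}
Put $\zeta=z+Kz^s$, where $K(s-1)\sigma=M+1$. From
\[
L(z^s)=sz^{s-1}Lz-(s-1)\sigma z^s-s(s-1)z^{s-2}(z')^2
\]
we get $L\zeta\le(KsMz^{s-1}-1)z^s$, which is negative wherever $z$ is small.

If $z\to0$ at $+\infty$, then for large $T$ the function $h=\zeta-\zeta(T)e^{-\delta(t-T)}$ satisfies $Lh\le0$ on $[T,\infty)$ and vanishes at both ends of this interval. At a positive maximum we would have $Lh\ge\sigma h>0$. Hence $h\le0$, and $z\le\zeta\le Ce^{-\delta t}$. At $-\infty$, use $\zeta-\zeta(-T)e^{\gamma(t+T)}$ on $(-\infty,-T]$ instead.
\end{proof}

\section{Positive solutions}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Proposition \ref{mono}, $E$ is nondecreasing, and it is constant exactly when $w$ is a constant, necessarily in $Z$. For $a\in Z$, homogeneity gives $(p+1)F(a)=a\cdot f(a)=\sigma|a|^2$. So Lemma \ref{limits} yields
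\[
E(0)=-\frac{p-1}{2(p+1)}\,\sigma|a^+|^2,\qquad E(\infty)=-\frac{p-1}{2(p+1)}\,\sigma|a^-|^2.
\]
Since $\sigma C_0^2=C_0^{p+1}$, these are the stated values, and (2) follows. If $E(0)=0$, then $a^+=0$ and $0\le E(r)\le E(\infty)\le0$ for all $r$. Thus $w\equiv a^+=0$. The converse in (1) is clear.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
The limits exist by Lemma \ref{limits}, and $a^+\ne0$ by Theorem \ref{T1}(1). If $n\ge4$, then $q<1$, and Lemma \ref{bound} gives
\begin{equation}\label{compare}
w_j^{q+1}\le Cw_i^{1-q}\quad\text{on }\R,\qquad\{i,j\}=\{1,2\}.
\end{equation}
So if one component tends to $0$ at either end, the other does too. This is (1).

For (2), suppose that $w_i\to0$ at one end. If $n\ge4$, take $z=w_1+w_2$. It tends to $0$ at that end by (1), and $Lz\le Cz^p$. If $n=3$, take $z=w_i$. Then $Lz\le Cz^q$ because $w$ is bounded, and $q>1$. In both cases Lemma \ref{decay} applies. Since $u_i\le r^{-\delta}z$, it gives $u_i=O(1)$ as $r\to0$ or $u_i=O(r^{-\delta-\gamma})=O(r^{2-n})$ as $r\to\infty$, according to the end.
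\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We apply Theorem \ref{T3}, using that $u_i$ is positive and continuous. On $0<|x|\le1$, we have $u_i\asymp|x|^{-\delta}$ if $a_i^+>0$, and $u_i\le C$ otherwise. On $|x|\ge1$, we have $u_i\asymp|x|^{-\delta}$ if $a_i^->0$, and $u_i\le C|x|^{2-n}$ otherwise. As $0<\delta<n-2$, a solution is semi-singular at $0$ (at $\infty$) if and only if $a^+$ (respectively $a^-$) has exactly one zero coordinate.

Parts (1) and (3) now follow from Theorem \ref{T3}(1). Under the hypothesis of (2), both coordinates of $a^+$ are positive, since $a^+\ne0$. Under the hypothesis of (4), the coordinates of $a^-$ are both zero or both positive. The bounds above then give (2) and (4).
\end{proof}

\begin{remark}
This remark is not needed for the proofs. For $n=3$, solutions that are semi-singular at $\infty$ always exist, contrary to the expectation in \cite{YZ}. In that dimension Theorem \ref{T2}(4) is therefore vacuous, and Theorem \ref{T3} takes its place. The construction uses an invariant manifold, as Chen, Yang and Yu \cite{CYY} do for the critical system in a punctured ball.

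Assume $\mu_2\le\mu_1$ by symmetry, and put $a=(0,(\sigma/\mu_2)^{1/(2q)})$. Extend $F$ evenly in each variable; the extension is $C^2$ because $q>1$. The linearization of \eqref{ode} at $a$ is
\[
h_1''+\tau h_1'-\sigma h_1=0,\qquad h_2''+\tau h_2'+(p-1)\sigma h_2=0.
\]
It is hyperbolic, and its only unstable mode is $(e^{\gamma t},0)$. A hyperbolic equilibrium of a $C^1$ vector field has an unstable manifold tangent to its unstable subspace. Hence there is a solution, positive near $-\infty$, with $(w,w')\to(a,0)$ there.

Let $G=F-\frac\sigma2|\cdot|^2$. As long as this solution exists, $G(w)\le\Psi<G(a)$. Since $G$ is coercive and $G(a)$ is its minimum over the two coordinate axes, $w$ is global and stays positive. By Theorem \ref{T3}, the corresponding solution of \eqref{sys} is semi-singular at $\infty$.
\end{remark}

\end{document}
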